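# A short proof of the anonymous-pricing bounds for mixed bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Skoulakis state that, for markets of value, utility and hybrid maximizers, the worst-case ratio of optimal revenue to anonymous-pricing revenue lies between $C^\star\approx2.62$ and $e$. Their proof imports the solutions of two extremal problems. We give a short, self-contained proof using concavity and one-variable calculus.

The statement needs two corrections, and we prove that both are necessary. The imported constant "$e$" is really $\rho\approx2.71839$, slightly above Euler's number. The witness consisting only of value maximizers needs negative values. We also show that the worst-case ratio is exactly $\rho$. Without hybrid buyers, Euler's $e$ is a valid bound and follows from a single differential inequality.

## 1. Model and results

### The model

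We use the model of Jiang and Skoulakis [JS], written in quantiles. One item is sold to finitely many buyers. Each buyer has an independent uniform quantile $u\in(0,1)$ and a value $v(u)\ge0$, where $v$ is non-increasing. The value distribution has a density. We assume it has finite mean, so that the buyer's objective is well defined.

A buyer has parameters $\theta\in[0,1]$ and $\gamma\ge1$, and may always abstain. With allocation $x$ and payment $\pi\ge0$, she maximizes $\mathbb E[vx-\theta\pi]$ subject to the return-on-spend (ROS) constraint $\mathbb E[vx]\ge\gamma\,\mathbb E[\pi]$. She is

- a *value maximizer* if $\theta=0$;
- a *hybrid* if $0<\theta<1$;
- a *utility maximizer* if $\theta=1$. In this case $\gamma=1$, and the constraint is redundant.

Buyers with $\theta>0$ are *regular*, meaning that $uv(u)$ is concave. OPT is the supremum of expected revenue over all mechanisms for the instance and their Bayes–Nash equilibria.

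For each buyer define
$$A(u)=\frac1\gamma\int_0^u v,\qquad B(u)=\frac{u\,v(u)}{\theta},\qquad R=\min(A,B),$$
with $B=\infty$ if $\theta=0$. Extended continuously to $[0,1]$, the function $R$ is concave and non-negative, with $R(0)=0$.

By the threshold rule of [JS], a buyer accepts a posted price $p$ when $v(u)\ge\theta p$ and her average value over the quantiles $(0,u)$ is at least $\gamma p$. That is,
$$\text{she accepts } p \iff R(u)/u\ge p. \tag{1}$$
Let $N_i(p)$ be the probability that buyer $i$ refuses $p$. The best anonymous price earns
$$\mathrm{AP}=\sup_p\ p\Big(1-\prod_iN_i(p)\Big).$$

### The constants

The function
$$V(y)=-\frac{\ln(1-y^2)}{y}=\sum_{k\ge1}\frac{y^{2k-1}}k$$
is an increasing bijection from $[0,1)$ to $[0,\infty)$. Let $Y$ be its inverse, let $Q(s)=\int_0^sY$, and let $w$ solve $Q(w)=1$. Put
$$\rho=1+w,\qquad C^\star=1+\int_0^\infty e^{-Q(s)}\,ds .$$

These are the constants in the literature. With $\mathrm{Li}_2(z)=\sum_{k\ge1} z^k/k^2$, integration by parts gives
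$$Q(V(y))=-\ln(1-y^2)-\tfrac12\mathrm{Li}_2(y^2). \tag{2}$$
At $y=1/p$ this is the function $\mathcal Q(p)$ of [AHNPY, JLTX], so $\rho$ is the constant of [AHNPY]. Substituting $s=V(1/p)$ and integrating by parts gives $C^\star=2+\int_1^\infty(1-e^{-\mathcal Q(p)})\,dp\approx2.6202$, as in [JLTX].

### Previous results

For regular utility maximizers, Alaei, Hartline, Niazadeh, Pountourakis and Yuan [AHNPY] proved that the worst ratio of the ex-ante relaxation to AP is $\rho$. They report that it "numerically evaluates to $e$". Jin, Lu, Tang and Xiao [JLTX] constructed instances where OPT/AP approaches $C^\star$. Jin, Lu, Qi, Tang and Xiao [JLQTX] proved, by a much longer argument, that $C^\star$ is tight for regular utility maximizers. For value maximizers, Deng, Mirrokni and Zhang [DMZ] proved $\mathrm{AP}\ge\frac12(1-1/e)\,\mathrm{OPT}$.

The main theorem of [JS], Theorem 5.1, states that
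$$C^\star\le\sup\ \mathrm{OPT}/\mathrm{AP}\le e$$
over mixed instances, with the first inequality witnessed by value maximizers alone. Two features of its proof determine how it must be read.

- The upper bound is quoted from [AHNPY], so its "$e$" is $\rho$.
- The witness takes the virtual values of the instance in [JLTX] as values [JS, Corollary 5.2]. Some of these are negative, and rule (1) is applied to them unchanged. We call such buyers *signed* value maximizers.

### What is proved here

**Theorem.**

**(a)** Every instance satisfies $\mathrm{OPT}\le\rho\cdot\mathrm{AP}$.

**(b)** Every instance without hybrids satisfies $\mathrm{OPT}\le e\cdot\mathrm{AP}$, where $e$ is Euler's number.

**(c)** We have $\sup \mathrm{OPT}/\mathrm{AP}\ge C^\star$. This is witnessed by utility maximizers alone, and also by signed value maximizers alone.

Parts (a) and (c) are the theorem of [JS] in the reading just described. We do not prove its literal reading, because that is false.

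**Proposition.**

**(i)** Over mixed instances, $\sup\mathrm{OPT}/\mathrm{AP}=\rho$, and $\rho>e$.

**(ii)** If all buyers are value maximizers with non-negative values, then $\mathrm{OPT}/\mathrm{AP}<2.61<C^\star$.

Part (i) also determines the exact ratio, which [JS] left open.

**What is new.** The proof of the Theorem, in Sections 2–5, invokes none of the results above.

- Part (b) needs no extremal problem or numerical evaluation. The novelty is the proof: combining Lemma 2 below with [JLQTX] would give the smaller constant $C^\star$.
- Part (a) keeps three elementary ideas of [AHNPY]: the chord bound, setting aside one unit of revenue, and Bernoulli's inequality. They go on to reduce to canonical solutions, introduce a continuum of buyers, and prove that the continuum is optimal. We replace all of that with the inequality $Y'\ge1-Y$ and a telescoping sum.
- Part (c) uses the triangular buyers of [JLTX] and the conversion of [JS], discretized so that the pricing constraint takes one line to check.

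The concavity of $R$, immediate above, replaces the equivalence lemmas of [JS]. The Proposition is new to our knowledge, and the proof of the Theorem does not use it.

## 2. Two facts about one buyer

**Lemma 1 (chord bound).** If $p>0$ and $pq\le r\le R(q)$, then
$$N(p)\le\frac{p(1-q)}{r+p(1-q)}\le\frac1{1+r/p}.$$

*Proof.* If $q=1$, the buyer always accepts. Otherwise put $u=r/(r+p(1-q))$, which lies in $[q,1)$. Concavity and $R(1)\ge0$ give $R(u)\ge r\frac{1-u}{1-q}=pu$. So all quantiles below $u$ accept, and $N(p)\le1-u$. ∎

The next lemma is the marginal-revenue bound of Myerson [M] and Bulow and Roberts [BR]. We prove it because the ROS constraint restricts a buyer's deviations.

**Lemma 2 (payments).** In an equilibrium, suppose a buyer wins with probability $x(u)$ at quantile $u$ and pays $r$ in expectation. Then
$$r\le\int_0^1A'x,\qquad\text{and, if }\theta>0,\qquad r\le\int_0^1B'x .$$
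Consequently $r\le R(q)$, where $q=\int_0^1x$.

*Proof.* The first inequality is the ROS constraint.

For the second, fix $c\in(0,1)$. Consider the deviation in which each quantile $u<c$ bids as quantile $u/c$ does, and the other quantiles abstain. It saves $(1-c)r$ in payments and loses value $\int_0^1(v(u)-cv(cu))\,x(u)\,du$. If this loss were less than $\theta(1-c)r$, the deviation would raise the objective. It would also preserve ROS, since $\gamma\ge\theta$. Hence
$$r\le\int_0^1\frac{B(u)-B(cu)}{u-cu}\,x(u)\,du .$$
As $c\uparrow1$, the chord slopes decrease to $B'(u)$ almost everywhere, and monotone convergence gives the second inequality.

Finally, $A'$ and $B'$ are non-increasing and $0\le x\le1$. So neither integral decreases when $x$ is replaced by the indicator of $(0,q)$. ∎

In all upper bounds we rescale so that $\mathrm{AP}=1$. Then
$$\prod_iN_i(p)\ge1-\frac1p\qquad\text{and}\qquad R_i(q)\le1. \tag{3}$$
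The second inequality follows by posting the price $R_i(q)/q$.

## 3. Value and utility maximizers: proof of (b)

A value maximizer has $R=A$, and a utility maximizer has $R=B$. Put $\phi_i=R_i'(u_i)$ and
$$f(t)=\mathbb E\max(t,\phi_1,\dots,\phi_n).$$
By Lemma 2, the revenue of any equilibrium is at most $\mathbb E\sum_i\phi_ix_i\le f(1)$.

Fix $t\ge1$. Let $q_i=\Pr[\phi_i>t]$ and $h_i=\mathbb E(\phi_i-t)^+=R_i(q_i)-tq_i$. The function $f$ is convex, with right derivative $f'(t)=\prod_i(1-q_i)$, and
$$f(t)\le t+\sum_ih_i\le t\prod_i(1+h_i/t).$$
Apply (3), and then Lemma 1 with $p=t$ and $r=R_i(q_i)$:
$$1-\frac1t\ \le\ \prod_iN_i(t)\ \le\ \prod_i\frac{1-q_i}{1+h_i/t}\ \le\ \frac{t f'(t)}{f(t)} .$$
This says that $\frac{d}{dt}\ln\frac{f(t)}t\ge-\frac1{t^2}$. Since $f(t)/t\to1$ as $t\to\infty$, integrating over $[1,\infty)$ gives $\ln f(1)\le1$. ∎

## 4. All three types: proof of (a)

Fix an equilibrium with winning probabilities $q_i$ and expected payments $r_i$. Ignore buyers with $r_i=0$. Put $y_i=q_i/r_i$, and number the buyers so that $y_1\le\dots\le y_n$. By Lemma 2, (3) and feasibility,
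$$r_i\le R_i(q_i)\le1,\qquad \sum_ir_iy_i\le1 .$$
If $y_k<1$, then Lemma 1 and (3) at the price $1/y_k$ give
$$\prod_{i\le k}(1+r_iy_k)\le\frac1{1-y_k}. \tag{4}$$

**Step 1: set aside one unit of revenue.** We may assume $\sum_i r_i>1$. Let $j$ be the first index with $r_1+\dots+r_j>1$, and let $b=\sum_{i<j}r_i\le1$. Put $a_j=b+r_j-1\le r_j$, and $a_k=r_k$ for $k>j$. The revenue is $1+\sum_{k\ge j}a_k$, so we must show that $\sum_{k\ge j} a_k\le w$.

Since $(1-b)(1-r_j)\ge0$, every $y\ge0$ satisfies
$$\prod_{i\le j}(1+r_iy)\ge(1+by)(1+r_jy)\ge(1+y)(1+a_jy).$$
So for $k\ge j$ with $y_k<1$, inequality (4) gives
$$\prod_{i=j}^k(1+a_iy_k)\le\frac1{1-y_k^2}.$$
Put $s_k=\sum_{i=j}^k\ln(1+a_i)$, with $s_{j-1}=0$. Bernoulli's inequality, $(1+a)^y\le1+ay$ for $0\le y\le1$, now yields $s_k\le V(y_k)$. Equivalently,
$$y_k\ge Y(s_k). \tag{5}$$
This also holds when $y_k\ge1$, because $Y<1$.

**Step 2: telescope.** The power series of $V$ gives
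$$V'(y)\le1+2y^2+2y^4+\cdots\le1+y+y^2+\cdots=\frac1{1-y}.$$
Hence $Y'\ge1-Y$. With $\lambda=Y(w)<1$, the function $e^s(\lambda-Y(s))$ is therefore decreasing. Using (5) and $a_k=\int_{s_{k-1}}^{s_k}e^{s_k-s}\,ds$, we get
$$a_k(\lambda-y_k)\le\int_{s_{k-1}}^{s_k}e^{s_k-s}\big(\lambda-Y(s_k)\big)\,ds\le\int_{s_{k-1}}^{s_k}\big(\lambda-Y(s)\big)\,ds .$$
Sum over $k\ge j$. We have $\sum a_ky_k\le1$, and $\lambda-Y$ is positive before $w$ and negative after it. Thus
$$\lambda\sum_{k\ge j}a_k-1\le\int_0^{s_n}(\lambda-Y)\le\int_0^w(\lambda-Y)=\lambda w-1,$$
so $\sum_{k\ge j}a_k\le w$. ∎

## 5. The lower bound: proof of (c)

Fix an integer $n$ and $\delta>0$. Buyer $0$ has parameters $(p_0,m_0)=(n,1)$. Buyers $k=1,\dots,n$ have $(p_k,m_k)=(1/Y(k\delta),\,\delta)$. Put
$$z_k(u)=\min\Big(p_k,\ m_k\frac{1-u}u\Big),\qquad q_k=\frac{m_k}{m_k+p_k}.$$
Then $\Pr[z_k<p]$ equals $1/(1+m_k/p)$ if $p\le p_k$, and equals $1$ otherwise.

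For $p=1/y>1$, at most $V(y)/\delta$ of the buyers $k\ge1$ have $p_k\ge p$. Hence
$$\Pr[\max_kz_k<p]\ge\frac{e^{-yV(y)}}{1+y}=1-y,$$
and so
$$p\,\Pr[\max_kz_k\ge p]\le1\qquad\text{for all }p>0. \tag{6}$$

Either of the following populations has $R_k(u)/u=z_k(u)$:

- utility maximizers with $v_k=z_k$, who are regular because $uz_k(u)$ is concave;
- signed value maximizers with $\gamma=1$, whose value is $p_k$ for $u<q_k$ and $-m_k$ otherwise.

In either case, add $\varepsilon(1-u)$ to every value. The distributions now have densities, and regularity is preserved. Each $R_k(u)/u$ becomes strictly decreasing and lies between $z_k$ and $z_k+\varepsilon$. By (6), $\mathrm{AP}\le1+\varepsilon$.

Offer the item to buyers $0,1,\dots,n$ in turn, at the prices $R_k(q_k)/q_k\ge p_k$. Buyer $k$ accepts with probability $q_k$. Note that $p_kq_k=m_k(1-q_k)$, and that $1-q_k\ge e^{-\delta Y(k\delta)}$ for $k\ge1$. Since $Y$ is increasing, the revenue is at least
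$$\sum_{k=0}^nm_k\prod_{i=0}^k(1-q_i)\ \ge\ \frac n{n+1}\Big(1+\delta\sum_{k=1}^ne^{-Q((k+1)\delta)}\Big).$$
With $\delta=W/n$ and $n\to\infty$, the right side tends to $1+\int_0^We^{-Q}$. Letting $W\to\infty$ and $\varepsilon\to0$ gives $C^\star$. ∎

This completes the proof of the Theorem.

## 6. Both corrections are necessary: proof of the Proposition

We use the values
$$-\ln0.22=1.514127\ldots,\qquad \mathrm{Li}_2(0.78)=1.035277\ldots$$
The second can be checked from Euler's identity $\mathrm{Li}_2(z)+\mathrm{Li}_2(1-z)=\pi^2/6-\ln z\ln(1-z)$, using $\ln0.78\cdot\ln0.22\approx0.3762022$ and $\mathrm{Li}_2(0.22)\approx0.2334539$.

### The constant $\rho$ exceeds $e$

Let $s=V(\sqrt{0.78})=1.71441\ldots$. By (2), $Q(s)<0.99650$. Since $V(0.89)>1.76$, we have $Y<0.89$ on $[0,e-1]$. Therefore
$$Q(e-1)<0.99650+0.89\,(1.71829-1.71440)<0.99997<1 .$$
So $w>e-1$, that is, $\rho>e$.

### Hybrids approach the ratio $\rho$

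The idea is that a thin tail of very high values makes the ROS constraint act as a fixed budget.

Take the construction of Section 5 with $n\ge2$ and $\delta=w/(n+1)$. Then $\sum_{k\ge1}\delta/p_k\le Q(w)=1$. Put $\beta=\delta/(1+\delta)$, and let $\varepsilon>0$ be small. Keep buyer $0$ as the perturbed utility maximizer. Replace each buyer $k\ge1$ by a hybrid with
$$\theta=\tfrac12,\qquad\gamma=\frac1{2\varepsilon\beta},\qquad v_k(u)=\tfrac12\big(p_k+\varepsilon u^{\varepsilon^2-1}\big).$$
Her values are positive and have a density and a finite mean. Moreover,
$$B_k(u)=p_ku+\varepsilon u^{\varepsilon^2},\qquad A_k(u)=\varepsilon\beta p_ku+\beta u^{\varepsilon^2}.$$
In particular, she is regular.

**Anonymous pricing.** Let $\tilde z_0=z_0$, and let $\tilde z_k(u)=\min(p_k,\beta/u)$ for $k\ge1$. For $p\ge1$ we have $\beta/p\le\delta/(\delta+p)$, so $\tilde z_k\ge p$ implies $z_k\ge p$. Thus (6) also holds for the $\tilde z_k$.

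Every buyer satisfies $R_k(u)/u\le\tilde z_k(u)+\varepsilon p_1/u$. A sale at price $p$ therefore requires some $\tilde z_k\ge(1-\sqrt\varepsilon)p$ or some $u_k\le\sqrt\varepsilon\,p_1/p$. Hence
$$\mathrm{AP}\le\frac1{1-\sqrt\varepsilon}+(n+1)p_1\sqrt\varepsilon,$$
and this bound tends to $1$ as $\varepsilon\to0$.

**A mechanism.** Make buyer $0$ the same offer as in Section 5. If she refuses, proceed as follows.

1. Draw at most one default winner, choosing hybrid $k$ with probability $(1-\frac1n)\beta/p_k$. These probabilities sum to at most $1$.
2. Give the item to the lowest-numbered hybrid who reports a quantile at most $\varepsilon$. If there is none, give it to the default winner, if any.
3. Charge the winner twice the lowest value with which she would have won. This is either $2v_k(1)=p_k+\varepsilon$ or $2v_k(\varepsilon)\le p_k+1$.

Given the draw and the other reports, a hybrid either cannot win or faces a fixed price. Truthful reporting buys exactly when her value is at least $\theta$ times that price. So it maximizes her objective even without the ROS constraint.

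It remains to check ROS. Condition on buyer $0$ refusing, and let $\varepsilon\to0$. Each hybrid's expected payment tends to $(1-\frac1n)\beta$. Her expected value divided by $\gamma$ is at least
$$(1-\varepsilon)^nA_k(\varepsilon)\ge(1-\varepsilon)^n\beta\,\varepsilon^{\varepsilon^2}\longrightarrow\beta .$$
So for small $\varepsilon$ the constraint holds, and truthful reporting is an equilibrium.

As $\varepsilon\to0$, its revenue tends to $\frac n{n+1}\big(1+(n-1)\beta\big)$. This tends to $1+w=\rho$ as $n\to\infty$. Together with part (a) of the Theorem, this proves (i). ∎

### Value maximizers with non-negative values

Use the notation $q_i,r_i,y_i$ of Section 4. Now each $R_i=A_i$ is non-decreasing. If $y_i\le y<1$, the quantile $u=r_iy$ lies in $[q_i,1]$, so $R_i(u)\ge r_i=u/y$. Hence $N_i(1/y)\le1-r_iy\le e^{-r_iy}$, and (3) gives
$$\sum_{i:\,y_i\le y}r_i\le-\frac{\ln(1-y)}y .$$
The same constraint arises in the large markets of Jin and Li [JL]. Integrating over $0<y<0.78$ gives
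$$0.78\sum_ir_i-1\le\sum_ir_i(0.78-y_i)^+\le\mathrm{Li}_2(0.78)<1.0353 .$$
So $\sum_i r_i<2.0353/0.78<2.61$, which proves (ii). ∎

## References

[AHNPY] S. Alaei, J. Hartline, R. Niazadeh, E. Pountourakis, Y. Yuan. Optimal auctions vs. anonymous pricing. *Games and Economic Behavior* 118 (2019), 494–510. arXiv:1507.02615.

[BR] J. Bulow, J. Roberts. The simple economics of optimal auctions. *Journal of Political Economy* 97 (1989), 1060–1090.

[DMZ] Y. Deng, V. Mirrokni, H. Zhang. Posted pricing and dynamic prior-independent mechanisms with value maximizers. NeurIPS 2022.

[JL] Y. Jin, Y. Li. Anonymous pricing in large markets. arXiv:2601.16488, 2026.

[JLQTX] Y. Jin, P. Lu, Q. Qi, Z. G. Tang, T. Xiao. Tight approximation ratio of anonymous pricing. STOC 2019. arXiv:1811.00763.

[JLTX] Y. Jin, P. Lu, Z. G. Tang, T. Xiao. Tight revenue gaps among simple mechanisms. SODA 2019. arXiv:1804.00480.

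[JS] Z. Jiang, S. Skoulakis. Revenue guarantee of anonymous pricing for mixed bidders: bridging value and utility maximizers. arXiv:2606.30162, 2026.

[M] R. Myerson. Optimal auction design. *Mathematics of Operations Research* 6 (1981), 58–73.
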